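\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\title{An Exact Sampling Formula for the Infinite Sites Coalescent, with Cost Linear in the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kingman's coalescent with infinitely many sites is the standard model for a sample of non-recombining DNA sequences. Its likelihood has been known since 1987 through a recursion whose size is at least the product of the haplotype counts, and explicit expressions have been confined to very few segregating sites. In this paper, we solve the recursion for every gene tree. The solution gives a sampling formula, and also the joint frequency spectrum of any number of linked sites. We show that the likelihood of $n$ sequences with $S\ge1$ segregating sites can be evaluated exactly in $O(nS\,2.5^S)$ arithmetic operations, for every data set. Exact likelihood computation is therefore fixed-parameter tractable in $S$. The same holds when the population size is piecewise constant. For data generated with a fixed mutation rate $\theta$, the cost is $n^{1+\theta\log 2+o_p(1)}$, while the classical recursion has at least $n^{(\theta/2+o_p(1))\log n}$ states. The method rests on a binomial transform, under which a coalescence becomes a scalar factor and a mutation changes one index by at most one. We also give a version free of subtractions and an exact sampler for the posterior genealogy.
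\end{abstract}

\section{Introduction}

Since the work of Kingman (1982), the coalescent has been the basis of inference from genetic variation, including the estimation of mutation rates, of times to common ancestors (Griffiths and Tavar\'e, 1994; Tavar\'e et al., 1997) and of the ages of mutations (Griffiths and Tavar\'e, 1998). If one records only which sampled sequences are identical, the likelihood is given by the sampling formula of Ewens (1972). Sequence data also show which mutations each sequence carries. They are described by the infinite sites model (Watterson, 1975), for which no general sampling formula has been available. Donnelly and Leslie (2010) review the resulting difficulties for likelihood inference.

Ethier and Griffiths (1987) and Griffiths (1989) derived a recursion for the infinite sites likelihood, and Griffiths and Tavar\'e (1995) treated unknown ancestral alleles. The recursion runs over all configurations that the ancestors of the sample can have. Song et al.\ (2006) counted these configurations and documented how quickly their number grows. Wu (2010) organized the recursion as a dynamic program that handles data sets of moderate size, and Faisal et al.\ (2015) gave a related algorithm. The number of configurations is at least the product of the observed haplotype counts. With $K$ haplotypes of equal frequency in a sample of size $n$, this product is $(n/K)^K$. Lohse et al.\ (2011) developed a generating function method, which covers richer demographic models but is meant for small samples.

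Explicit results exist when there are few mutations. Fu (1995) found the first two moments of the site frequency spectrum, and Griffiths and Tavar\'e (1998) treated one mutation in a general coalescent tree. Two mutations were studied by Hobolth and Wiuf (2009), Jenkins and Song (2011), Sargsyan (2015) and Ferretti et al.\ (2018). Klassmann and Ferretti (2018) obtained the third moments. As far as we know, these calculations have not been carried to an arbitrary gene tree.

In practice the likelihood is usually estimated by simulation. Importance samplers were proposed by Griffiths and Tavar\'e (1994), Stephens and Donnelly (2000) and Hobolth et al.\ (2008). Stephens and Donnelly characterized the optimal proposal, but it depends on the unknown sampling probabilities. Recently, Favero and Koskela (2024) observed that, under the infinite sites model, the weight variances of the leading samplers grow roughly exponentially in the number of steps.

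The model is as follows. Trace the lineages of $n\ge2$ labelled sequences back in time until one is left. Each pair of lineages merges at rate $1$. Each lineage mutates at rate $\theta/2>0$, always at a new site, and the ancestral allele at each site is known. For a non-empty proper subset $A$ of $\{1,\ldots,n\}$, let $M_A$ be the number of sites at which exactly the sequences in $A$ carry the mutation. We call $A$ the \emph{pattern} of these sites. For observed values $m_A$, the likelihood and the number of segregating sites are
\[
L(\theta)=\Pr(M_A=m_A\mbox{ for all }A),\qquad S=\sum_A m_A .
\]
Other conventions for labelling sequences or sites change $L$ by a combinatorial factor that does not involve $\theta$.

In this paper, we give an explicit formula for $L(\theta)$ and an exact algorithm that needs $O(nS\,2.5^S)$ arithmetic operations. The exponent of $n$, which grows with the number of haplotypes in the earlier exact methods, is thereby reduced to one. The bound is deterministic and holds for every data set and every $\theta$.

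Section 2 recalls the classical recursion and introduces the transform. Section 3 presents the sampling formula and the bounds on the running time. Numerical stability and posterior simulation are treated in Section 4. Section 5 contains examples, and Section 6 discusses the scope of the method. All proofs are in the Supplementary Material at the end of the paper.

\section{A transformed recursion for gene trees}

\subsection{Gene trees and the classical recursion}

The likelihood is zero unless the following condition holds, and we assume it throughout.
\begin{description}
\item[Condition 1] Any two patterns with $m_A>0$ are nested or disjoint.
\end{description}
The data can then be written as a \emph{gene tree} (Griffiths, 1989; Gusfield, 1991). Its vertices are a root $0$ and the sites $[S]=\{1,\ldots,S\}$. The sites with a given pattern $A$ form a path. The first of them is a child of the last site of the smallest observed pattern that strictly contains $A$, or of the root if there is no such pattern. Let $p(s)$ denote the parent of site $s$. The \emph{type} of a sequence is the deepest site that it carries, or $0$ if it carries none. Let $n_v\ge0$ be the number of sequences of type $v$, and put $\bn=(n_0,\ldots,n_S)$.

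A set $R\subseteq[S]$ is a \emph{subtree} if $p(s)\in R\cup\{0\}$ for all $s\in R$. A \emph{tip} of $R$ is an element of $R$ with no child in $R$. Every tip $s$ of $[S]$ has $n_s\ge1$. A \emph{configuration} is a pair $(R,x)$, where $R$ is a subtree and $x$ is a non-zero vector of non-negative integers indexed by $R\cup\{0\}$. We write $|x|$ for the sum of the entries and $e_v$ for a unit vector.

For a function $g$ on configurations with $|x|\ge2$, and for a tip $s$ of $R$, define
\begin{align*}
(\cC g)(R,x)&=\sum_{v:\,x_v\ge2}(x_v-1)\,g(R,x-e_v),\\
(\cM_s g)(R,x)&=I(x_s=1)\,(x_{p(s)}+1)\,g(R\setminus s,\;x-e_s+e_{p(s)}),
\end{align*}
where $g$ is also given at $|x|=1$ and $I$ is the indicator function. These operators undo a coalescence and a mutation, respectively. Put $r_k=k(k-1+\theta)/2$, and let $\delta$ be the indicator of the configuration $(\emptyset,e_0)$. The recursion of Ethier and Griffiths (1987) can be normalized as follows.

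\begin{lemma}\label{lem:EG}
Define $G=\delta$ when $|x|=1$, and
\begin{equation}\label{eq:EG}
r_k\,G(R,x)=(\cC G)(R,x)+\frac{\theta}{2}\sum_{s\ {\rm tip\ of}\ R}(\cM_sG)(R,x)
\end{equation}
when $|x|=k\ge2$. Then $L(\theta)=2^{1-n}\left(\prod_v n_v!\right)G([S],\bn)$.
\end{lemma}

By coalescences alone, each positive count $n_v$ can be lowered to any of the values $1,\ldots,n_v$. Hence (\ref{eq:EG}) visits at least $\prod_{v:\,n_v\ge1}n_v$ configurations.

\subsection{The binomial transform}

Let $b(j,x)=\binom{j-1}{x-1}$ for $1\le x\le j$, let $b(0,0)=1$, and let $b(j,x)=0$ otherwise. For a vector $j$ of non-negative integers indexed by $R\cup\{0\}$, and for $k\ge1$, define
\[
\widehat g(R,k,j)=\sum_{|x|=k}\ \prod_v b(j_v,x_v)\;g(R,x).
\]
It is immediate that
\begin{equation}\label{eq:diag}
\widehat g(R,|j|,j)=g(R,j),\qquad \widehat g(R,k,j)=0\quad\mbox{if }k>|j| .
\end{equation}
Write $j^s$ for the vector $j$ with coordinate $s$ deleted. Put $c(1)=c(-1)=1$ and $c(0)=-2$.

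\begin{lemma}\label{lem:transform}
For any $g$, any $k\ge2$ and any tip $s$ of $R$, with $p=p(s)$,
\begin{align}
\widehat{\cC g}(R,k,j)&=(|j|-k+1)\,\widehat g(R,k-1,j),\label{eq:Chat}\\
\widehat{\cM_s g}(R,k,j)&=I(j_s\ge1)\sum_{\substack{\epsilon\in\{-1,0,1\}\\ j_p+\epsilon\ge1}}
c(\epsilon)\,(j_p+\epsilon)\,\widehat g(R\setminus s,\,k,\,j^s+\epsilon e_p).\label{eq:Mhat}
\end{align}
\end{lemma}

Both identities have classical roots. The first reflects the hypergeometric law of ancestral counts in the absence of mutation, which follows from Kingman (1982). Laws of this kind are also used in the dual processes of Papaspiliopoulos and Ruggiero (2014). The second is the three-term recurrence of the Laguerre polynomials with parameter $-1$. The related $\mathfrak{su}(1,1)$ structure of neutral models is described by Carinci et al.\ (2015).

What matters here is that one transform handles both kinds of event. The $n-1$ coalescences leave $j$ unchanged. Each of the $S$ mutations deletes one coordinate and moves another by at most one. Thus $j$ stays close to the observed counts, however large they are.

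\section{Sampling formula and running time}

We treat a population of constant size in Section 3.1 and one of variable size in Section 3.2. These results hold for arbitrary data. Section 3.3 evaluates the cost when the data come from the model.

\subsection{Constant population size}

An \emph{ordering} is a list $\sigma=(\sigma_1,\ldots,\sigma_S)$ of the sites in which no site precedes its parent. It represents the mutations from oldest to youngest. Put $V_i=\{0,\sigma_1,\ldots,\sigma_i\}$. For $\epsilon\in\{-1,0,1\}^S$, define
\[
h_i=n_{p(\sigma_i)}+\sum_{l\ge i:\ p(\sigma_l)=p(\sigma_i)}\epsilon_l,
\qquad
J_i=\sum_{v\in V_i}n_v+\sum_{l>i:\ p(\sigma_l)\in V_i}\epsilon_l ,
\]
for $1\le i\le S$ and $0\le i\le S$, respectively. For $\bk=(k_1,\ldots,k_S)$ with $2\le k_1\le\cdots\le k_S\le n$, let
\begin{equation}\label{eq:H}
H(\sigma,\bk)=\sum_{\epsilon}(J_0-1)!\,\prod_{i=1}^S c(\epsilon_i)\,h_i\,\frac{(J_i-k_i)!}{(J_{i-1}-k_i)!}.
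\end{equation}
The sum is over those $\epsilon$ for which $h_i\ge1$ and $J_{i-1}\ge k_i$ for all $i$. For such $\epsilon$ we have $J_i\ge J_{i-1}$, so all the factorials are defined.

\begin{theorem}\label{thm:formula}
(Sampling formula) Under Condition 1,
\begin{equation}\label{eq:formula}
L(\theta)=\frac{\prod_v n_v!}{n!\,\prod_{k=1}^{n-1}(k+\theta)}
\sum_{\sigma}\sum_{\bk}H(\sigma,\bk)\prod_{i=1}^S\frac{\theta}{k_i(k_i-1+\theta)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
E\prod_A\binom{M_A}{m_A}=\frac{\prod_v n_v!}{n!\,(n-1)!}
\sum_{\sigma}\sum_{\bk}H(\sigma,\bk)\prod_{i=1}^S\frac{\theta}{k_i(k_i-1)} .
\end{equation}
\end{theorem}

Here $k_i$ is the number of lineages present when the $i$th mutation occurs. No sum over genealogies or ancestral configurations remains. The left side of (\ref{eq:moments}) is the expected number of sets of $S$ sites that show the given patterns, whatever other sites are present. It is therefore the joint frequency spectrum of $S$ linked sites, and it extends the results for $S\le3$ cited in Section 1 to every order.

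For computation, the sums in (\ref{eq:formula}) should be accumulated recursively. Let $a_v(R)$ be the number of children of $v$ that lie outside $R$, and define
\[
\cP=\{(R,j):\ j_v\ge0,\ |j_v-n_v|\le a_v(R)\mbox{ for all }v\in R\cup\{0\}\},
\]
\[
Z=\sum_{R}\ \prod_{v\in R\cup\{0\}}\{2a_v(R)+1\}.
\]
Then $|\cP|\le Z$, and $Z$ depends only on the shape of the gene tree. For an array $u$, let
\[
(\cN u)(R,k,j)=\sum_{\substack{s\ {\rm tip\ of}\ R\\ j_s\ge1}}\ \sum_{\substack{\epsilon\in\{-1,0,1\}\\ j_{p(s)}+\epsilon\ge1}}
c(\epsilon)\,(j_{p(s)}+\epsilon)\,u(R\setminus s,\,k,\,j^s+\epsilon e_{p(s)}).
\]

\noindent{\bf Algorithm 1:}
\begin{itemize}
\item For $(R,j)\in\cP$, set $u(R,1,j)=I(R=\emptyset,\ j_0\ge1)$.
\item For $k=2,\ldots,n$, and for $(R,j)\in\cP$ in order of increasing $|R|$, set
\begin{equation}\label{eq:alg}
u(R,k,j)=\frac{1}{r_k}\left\{(|j|-k+1)\,u(R,k-1,j)+\frac\theta2(\cN u)(R,k,j)\right\}.
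\end{equation}
\item Return $2^{1-n}\left(\prod_v n_v!\right)u([S],n,\bn)$.
\end{itemize}

\begin{theorem}\label{thm:time}
(Exact computation) Under Condition 1, Algorithm 1 returns $L(\theta)$. With $\binom k2$ in place of $r_k$, it returns (\ref{eq:moments}). It uses $O\{n(\tau+1)Z\}$ arithmetic operations and stores $O(Z)$ array entries, where $\tau\le\min(n,S)$ is the number of tips of the gene tree. Furthermore:
\begin{itemize}
\item[(a)] $Z\le2.048\,(5/2)^S$.
\item[(b)] If the sites are partitioned into sets of sizes $l_1,l_2,\ldots$, each totally ordered by ancestry, then $Z\le\prod_i(1+3l_i)$.
\item[(c)] For rational $\theta$, all intermediate numbers have bit length polynomial in $n$, $S$ and the bit length of $\theta$.
\end{itemize}
\end{theorem}

Part (a) gives the bound $O(nS\,2.5^S)$. Together with part (c), it shows that the exact likelihood is fixed-parameter tractable in $S$ in the usual bit model. The sites can always be partitioned into $\tau$ paths, so part (b) gives $Z\le(1+3S)^\tau$. Hence the cost is polynomial in both $n$ and $S$ when the number of tips is bounded, even if the number of haplotypes is not.

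When the ancestral alleles are unknown, the likelihood is a sum of rooted likelihoods over the $S+1$ positions of the root (Griffiths and Tavar\'e, 1995). This requires $S+1$ runs of the algorithm.

\subsection{Variable population size}

Suppose now that each pair of lineages merges at rate $\lambda(t)>0$ at time $t$ in the past, where $\lambda$ is piecewise continuous and $\int_0^\infty\lambda(t)\,dt=\infty$. For a number $\lambda>0$, let $A_\lambda$ act on arrays indexed by $(R,j)\in\cP$ and $1\le k\le n$. Its value is zero for $k=1$, and for $k\ge2$ it is
\begin{align*}
(A_\lambda u)(R,k,j)={}&-\left\{\lambda\binom k2+\frac{k\theta}2\right\}u(R,k,j)\\
&+\lambda(|j|-k+1)\,u(R,k-1,j)+\frac\theta2(\cN u)(R,k,j).
\end{align*}
Let $G_t$ be the analogue of $G$ for a sample taken at time $t$. Exact evaluation uses one more condition.
\begin{description}
\item[Condition 2] The half-line is divided into $Q$ intervals, on each of which $\lambda$ is constant.
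\end{description}

\begin{theorem}\label{thm:variable}
(Variable population size) Under Condition 1, the array $u_t=\widehat G_t$ solves the closed linear system $-du_t/dt=A_{\lambda(t)}u_t$ of dimension at most $nZ$, and
\[
L(\theta)=2^{1-n}\Big(\prod_v n_v!\Big)u_0([S],n,\bn).
\]
Under Conditions 1 and 2, the likelihood can be evaluated exactly with $O\{Qn^2(S+1)^2Z\}$ arithmetic operations and at most $Qn$ evaluations of the exponential function.
\end{theorem}

\subsection{Data generated by the model}

We return to a constant population size. The number of sites now grows with $n$, and the next theorem compares the two recursions.

\begin{theorem}\label{thm:random}
(Cost under the model) Let the data be generated with a fixed mutation rate $\theta$. As $n\to\infty$,
\[
\frac{\log Z}{\log n}\to\theta\log2
\quad\mbox{in probability},\qquad E(Z)=O(n^{3\theta}).
\]
Thus Algorithm 1 uses $n^{1+\theta\log2+o_p(1)}$ operations, and its expected cost is $O(n^{2+3\theta})$. The recursion (\ref{eq:EG}) visits at least $n^{(\theta/2+o_p(1))\log n}$ configurations.
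\end{theorem}

The parameter in this theorem is the one that generated the data. The number of operations does not depend on the value at which the likelihood is evaluated.

\section{Computational issues}

Two practical questions remain. One is rounding error, and the other is inference on the genealogy itself. In this section the population size is constant.

\subsection{A recursion without subtractions}

The operator $\cN$ takes second differences, so Algorithm 1 can lose accuracy in floating point arithmetic. A larger family of binomial weights avoids this. Let $\alpha$ and $\beta$ be vectors of non-negative integers such that $\beta_v=0$ whenever $\alpha_v=0$, and define
\[
q(R,k,\alpha,\beta)=\sum_{|x|=k}\ \prod_v\binom{\beta_v}{x_v-\alpha_v}G(R,x).
\]
Put $\alpha^*_v=\min(n_v,1)$ and $\beta^*_v=n_v-\alpha^*_v$. Then
\[
q([S],n,\alpha^*,\beta^*)=G([S],\bn),\qquad q(R,1,\alpha,\beta)=I(R=\emptyset,\ \alpha_0=1).
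\]

\begin{theorem}\label{thm:stable}
(Numerical stability) For $2\le k\le|\alpha|+|\beta|$, writing $p=p(s)$,
\begin{align}
r_k\,q(R,k,\alpha,\beta)={}&(|\alpha|+|\beta|-k+1)\,q(R,k-1,\alpha,\beta)\nonumber\\
&+\sum_{v:\,\alpha_v\ge2}(\alpha_v-1)\,q(R,k-1,\alpha-e_v,\beta)\nonumber\\
&+\frac\theta2\sum_{\substack{s\ {\rm tip\ of}\ R\\ \alpha_s=1}}
\Big\{(\alpha_p+1)\,q(R\setminus s,k,\alpha^s+e_p,\beta^s)\nonumber\\
&\hspace{26mm}+\beta_p\,q(R\setminus s,k,\alpha^s+2e_p,\beta^s-e_p)\Big\},\label{eq:stable}
\end{align}
where the last term is omitted if $\beta_p=0$. For $k>|\alpha|+|\beta|$, $q$ is zero. This recursion evaluates $L(\theta)$ with $O\{n(S+1)6^S\}$ additions, multiplications and divisions of non-negative numbers. With unit roundoff $\eta$ and no underflow or overflow, the relative error is at most $\exp\{O((n+S)(S+1)\eta)\}-1$.
\end{theorem}

Consequently, a mantissa of $O\{\log((n+S)/\varepsilon)\}$ bits is enough for relative error $\varepsilon$.

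\subsection{Exact simulation of the genealogy}

Exact likelihoods make the optimal proposal of Stephens and Donnelly (2000) computable.

\medskip
\noindent{\bf Algorithm 2:}

Start from $(R,x)=([S],\bn)$. While $k=|x|\ge2$:
\begin{itemize}
\item Go back in time by an independent exponential variable of rate $r_k$.
\item Use Algorithm 1 to evaluate the terms on the right side of (\ref{eq:EG}). There is at most one term for each type. Choose one with probability proportional to its value.
\item If the term is the coalescence term of type $v$, merge a uniformly chosen pair of lineages of that type. If it is the term $\cM_s$, place mutation $s$ on the unique lineage of type $s$. Update $(R,x)$.
\end{itemize}

\begin{theorem}\label{thm:posterior}
(Posterior simulation) Under Condition 1, Algorithm 2 returns an exact draw of the dated genealogy and its mutations, conditional on the data. It uses $O\{n(n+S)(S+1)^2Z\}$ arithmetic operations.
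\end{theorem}

Repeated runs give independent posterior draws of the time to the most recent common ancestor and of the age of every mutation.

\section{Examples}

\subsection{One and two sites}

For $S=1$, the sum (\ref{eq:H}) is a second difference of a falling factorial, and it equals
\[
H(k)=k!\,(n-k)!\binom{n_0-1}{k-2}.
\]
Inserting this in (\ref{eq:moments}) gives $\binom{n}{i}E(M_A)=\theta/i$ for $|A|=i$, which is the frequency spectrum of Fu (1995).

Next take $n=4$, with one site of pattern $\{1,2\}$ and one of pattern $\{1\}$. Then $\bn=(2,1,1)$ and there is a single ordering. The non-zero values of (\ref{eq:H}) are $H(2,3)=4$, $H(2,4)=8$ and $H(3,4)=12$. With $w_k=\theta/\{k(k-1+\theta)\}$,
\[
L(\theta)=\frac{w_2w_3+2w_2w_4+3w_3w_4}{3(1+\theta)(2+\theta)(3+\theta)} .
\]
The coefficients $1$, $2$ and $3$ agree with a direct listing of the six possible sequences of events.

\subsection{Size of the state space}

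Table \ref{tb:states} compares the two recursions when every type is observed $100$ times. In a star, all sites are children of the root, and $Z=(S+1)2^S$. In a path, the patterns are nested, and $Z=3S+1$. The entries are counts of states and not measured running times.

\begin{table}[ht]
\centering
\caption{Numbers of states with $100$ sequences of each type.}\label{tb:states}
\vskip 2mm
\begin{tabular}{|c|c|c||c|c|}
\hline
Gene tree & $S$ & $n$ & Recursion (\ref{eq:EG}), at least & Algorithm 1, at most\\
\hline\hline
Star & $5$ & $600$ & $10^{12}$ & $115{,}200$\\ \hline
Star & $10$ & $1100$ & $10^{22}$ & $12{,}390{,}400$\\ \hline
Path & $10$ & $1100$ & $10^{22}$ & $34{,}100$\\ \hline
Path & $50$ & $5100$ & $10^{102}$ & $770{,}100$\\ \hline
\end{tabular}
\end{table}

\section{Discussion}

We have solved the Ethier--Griffiths recursion and shown that a large sample is not in itself an obstacle to exact likelihood inference under the infinite sites model. The dynamic programs of Wu (2010) and Faisal et al.\ (2015) track the number of ancestors of each type. Algorithm 1 tracks their total number, the set of mutations still present, and a small correction to each observed count.

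The results have limits. Unlike the Ewens formula, (\ref{eq:formula}) is a sum and not a product. The cost is exponential in $S$ for bushy gene trees, so the method suits many sequences at a short locus. We prove no lower bound for other algorithms, and we report no implementation. Lemma \ref{lem:transform} relies on all pairs of lineages merging at a common rate, and the bound on $Z$ relies on each site mutating once. Recombination, migration, multiple mergers and recurrent mutation are therefore not covered.

{\centering\section*{SUPPLEMENTARY MATERIAL}}

\subsection*{S.1 Proof of Lemma \ref{lem:EG}}

Call $(R,x)$ feasible if every tip $s$ of $R$ has $x_s\ge1$ and no site is carried by all $k=|x|$ sequences. These are the configurations that describe a data set. The only feasible configuration with $k=1$ is $(\emptyset,e_0)$. For a feasible configuration, let $L(R,x)$ be the probability of one labelled data set that it describes. By exchangeability, the choice does not matter. Put $L(R,x)=0$ for the other configurations.

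Let $(R,x)$ be feasible with $k\ge2$, and condition on the most recent event. The total rate of events is $r_k$. A merger is compatible with the data exactly when the two sequences have the same type. A mutation on a given lineage is compatible exactly when that sequence has a site of its own, that is, when its type $s$ is a tip with $x_s=1$. By the Markov property,
\begin{align}
r_kL(R,x)={}&\sum_{v:\,x_v\ge2}\binom{x_v}{2}L(R,x-e_v)\nonumber\\
&+\frac\theta2\sum_{s\ {\rm tip},\ x_s=1}L(R\setminus s,\,x-e_s+e_{p(s)}).\label{eq:first}
\end{align}

This also holds when $(R,x)$ is not feasible, because then no configuration on the right is feasible. Indeed, a tip with count zero stays a tip with count zero. A site carried by all $k\ge2$ sequences cannot be deleted, and it remains carried by all sequences.

Substituting $L(R,x)=2^{1-k}(\prod_vx_v!)\,G(R,x)$ turns (\ref{eq:first}) into (\ref{eq:EG}). The solution of (\ref{eq:EG}) is unique by induction on $k+|R|$. \eop

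\subsection*{S.2 Proof of Lemma \ref{lem:transform}}

Let $\zeta=z/(1-z)$. For every integer $x\ge0$ we have $\zeta^x=\sum_{j\ge0}b(j,x)z^j$. Since $\zeta'=(1-z)^{-2}$ and $z\zeta'=\zeta+\zeta^2$,
\[
z(\zeta^x)'=x\zeta^x+x\zeta^{x+1},\qquad (1-z)^2(\zeta^x)'=x\zeta^{x-1}.
\]
Comparing coefficients of $z^j$ gives, for all integers $j,x\ge0$,
\begin{align}
x\,b(j,x+1)&=(j-x)\,b(j,x),\label{eq:b1}\\
x\,b(j,x-1)&=(j+1)\,b(j+1,x)-2j\,b(j,x)+(j-1)\,b(j-1,x).\label{eq:b2}
\end{align}

In the term of $\widehat{\cC g}$ that belongs to type $v$, put $y=x-e_v$. Then
\[
\widehat{\cC g}(R,k,j)=\sum_{|y|=k-1}g(R,y)\sum_v y_v\,b(j_v,y_v+1)\prod_{v'\ne v}b(j_{v'},y_{v'}).
\]
By (\ref{eq:b1}), the inner sum equals $(|j|-|y|)\prod_vb(j_v,y_v)$. This proves (\ref{eq:Chat}).

For the mutation operator, put $y=x^s+e_p$, where $x_s=1$. Then
\[
\widehat{\cM_sg}(R,k,j)=b(j_s,1)\sum_{|y|=k}g(R\setminus s,y)\;y_p\,b(j_p,y_p-1)\prod_{v\ne p,s}b(j_v,y_v),
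\]
where vectors with $y_p=0$ may be included because they contribute zero. We have $b(j_s,1)=I(j_s\ge1)$. Now apply (\ref{eq:b2}) to coordinate $p$. The terms with $j_p+\epsilon\le0$ vanish, and (\ref{eq:Mhat}) follows. \eop

\subsection*{S.3 Proof of Theorem \ref{thm:formula}}

Iterate (\ref{eq:EG}) until one lineage remains. A non-zero term contains $n-1$ coalescences and deletes every site, each after all its children. Group the terms by the ordering $\sigma$ and by the number $k_i$ of lineages present when $\sigma_i$ is deleted. This gives
\[
G([S],\bn)=\prod_{k=2}^n\frac1{r_k}\ \sum_\sigma\sum_{\bk}H^*(\sigma,\bk)\prod_{i=1}^S\frac{\theta}{2r_{k_i}},
\]
where
\[
H^*(\sigma,\bk)=\left(\cC^{\,n-k_S}\cM_{\sigma_S}\cC^{\,k_S-k_{S-1}}\cdots\cM_{\sigma_1}\cC^{\,k_1-1}\delta\right)([S],\bn).
\]
Since $2^{n-1}\prod_{k=2}^nr_k=n!\prod_{k=1}^{n-1}(k+\theta)$, formula (\ref{eq:formula}) follows from Lemma \ref{lem:EG} once we show that $H^*=H$.

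By (\ref{eq:diag}), $H^*$ is the transform of the displayed function at $([S],n,\bn)$. Remove the operators from left to right by Lemma \ref{lem:transform}, and let $\epsilon_i$ be the summation variable introduced by $\cM_{\sigma_i}$. After $\sigma_S,\ldots,\sigma_{i+1}$ have been removed, the index vector is
\[
j^{(i)}_v=n_v+\sum_{l>i:\ p(\sigma_l)=v}\epsilon_l,\qquad v\in V_i,
\]
and its sum is $J_i$.

The operator $\cM_{\sigma_i}$ contributes the factor $c(\epsilon_i)h_i$ and the restriction $h_i\ge1$. The indicator in (\ref{eq:Mhat}) equals one. Indeed, if $\sigma_i$ has no children, then $j^{(i)}_{\sigma_i}=n_{\sigma_i}\ge1$. Otherwise $j^{(i)}_{\sigma_i}=h_l\ge1$, where $\sigma_l$ is its first child in the ordering. It also follows that $J_i-J_{i-1}=j^{(i)}_{\sigma_i}-\epsilon_i\ge0$.

Put $k_0=1$ and $k_{S+1}=n$. The block $\cC^{\,k_{i+1}-k_i}$ is met at level $k_{i+1}$ with index sum $J_i$. If $J_i<k_{i+1}$, the term vanishes by (\ref{eq:diag}). Otherwise (\ref{eq:Chat}) gives the factor
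\[
\prod_{k=k_i+1}^{k_{i+1}}(J_i-k+1)=\frac{(J_i-k_i)!}{(J_i-k_{i+1})!}.
\]
The last factor is $\widehat\delta(\emptyset,1,J_0)=b(J_0,1)=1$. Multiplying over $i=0,\ldots,S$ and using $J_S=n$, we obtain (\ref{eq:H}).

To prove (\ref{eq:moments}), let $\ell_A$ be the length of the branch whose set of descendants is $A$, with $\ell_A=0$ if there is no such branch. Let $\ell=\sum_A\ell_A$. Given the genealogy, the $M_A$ are independent Poisson variables with means $\theta\ell_A/2$. Hence, for $\vartheta>0$,
\[
\left(\frac\theta\vartheta\right)^SL(\vartheta)=E\left\{e^{-\vartheta\ell/2}\prod_A\frac{(\theta\ell_A/2)^{m_A}}{m_A!}\right\}.
\]
As $\vartheta\downarrow0$, the right side increases to $E\prod_A\binom{M_A}{m_A}$. Taking the same limit in (\ref{eq:formula}) gives (\ref{eq:moments}). \eop

\subsection*{S.4 Proof of Theorem \ref{thm:time}}

Transforming (\ref{eq:EG}) by Lemma \ref{lem:transform} shows that $\widehat G$ satisfies (\ref{eq:alg}). It has the stated values at $k=1$. Deleting a tip $s$ from $R$ increases $a_{p(s)}$ by one and leaves the other remaining $a_v$ unchanged. It changes $j_{p(s)}$ by at most one. Therefore (\ref{eq:alg}) refers only to pairs in $\cP$. Since $([S],\bn)\in\cP$, correctness follows from (\ref{eq:diag}) and Lemma \ref{lem:EG}. With $\binom k2$ in place of $r_k$, the expansion in Section S.3 produces the right side of (\ref{eq:moments}).

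A subtree has at most $\tau$ tips, so each entry costs $O(\tau+1)$ operations. The sums $|j|$ can be updated along with the indices. Only levels $k-1$ and $k$ need to be stored.

(a) Let $Z_v$ be the quantity $Z$ for the part of the gene tree rooted at $v$. Put $Y_v=Z_v+1$, and let $d_v$ be the number of proper descendants of $v$. Summing over the set of children that belong to $R$ gives
\begin{equation}\label{eq:Zrec}
Z_v=\Big(\prod_sY_s\Big)\Big(1+\sum_s\frac2{Y_s}\Big),
\end{equation}
where $s$ runs over the children of $v$. We prove by induction that $Z_v\le2.048\,\rho^{d_v}$, with $\rho=5/2$.

Call a child $s$ small if $d_s\le1$. Then $Y_s$ equals $2$ or $5$, so $Y_s=0.8\,\rho^{d_s+1}$ and $2/Y_s\le1$.

Every other child satisfies $Y_s+2\le\rho^{d_s+1}$. If $d_s=2$, then $Z_s$ equals $7$ or $12$, and $15<\rho^3$. If $d_s\ge3$, the inequality follows from the induction hypothesis and $0.452\,\rho^3>3$.

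Suppose that $v$ has $l$ small children. The second factor of (\ref{eq:Zrec}) is at most $(1+l)\prod(1+2/Y_s)$, where the product is over the other children. Since $d_v=\sum_s(d_s+1)$, we get $Z_v\le(1+l)\,0.8^l\rho^{d_v}$. The largest value of $(1+l)\,0.8^l$ is $2.048$, attained at $l=3$ and $l=4$.

(b) A subtree $R$ meets each of the given sets in an initial segment, so it is determined by the lengths of these segments. The sum $\sum_va_v(R)$ counts the sites outside $R$ whose parent lies in $R\cup\{0\}$. None of these sites is an ancestor of another. Hence a set contains at most one of them, and it contains none if it lies inside $R$. Since $2a+1\le3^a$, summing over the segment lengths gives $Z\le\prod_i(1+3l_i)$.

(c) Write $\theta=f/g$ with positive integers $f$ and $g$. Both $1/r_k$ and $\theta/(2r_k)$ are integer multiples of $1/\{k(gk-g+f)\}$. Every entry therefore has a denominator dividing $\prod_{k=2}^n\{k(gk-g+f)\}^{S+1}$. Section S.1 shows that $0\le G\le2^{n}$, and $|j|\le n+S$ on $\cP$. Thus $0\le\widehat G\le2^{2n+S}$, and the claim follows. \eop

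\subsection*{S.5 Proof of Theorem \ref{thm:variable}}

Define $L_t(R,x)$ as in Section S.1, for lineages sampled at time $t$, and write $L_t(R,x)=2^{1-k}(\prod_vx_v!)\,G_t(R,x)$. Put $r_k(t)=\lambda(t)\binom k2+k\theta/2$. Conditioning on the time and the nature of the first event after $t$ gives, for $k\ge2$,
\[
G_t=\int_t^\infty\exp\Big\{-\int_t^yr_k(y')\,dy'\Big\}\Big\{\lambda(y)\,\cC G_y+\frac\theta2\sum_s\cM_sG_y\Big\}\,dy .
\]
So $G_t$ is continuous in $t$, and at continuity points of $\lambda$,
\[
-\frac{dG_t}{dt}=-r_k(t)G_t+\lambda(t)\,\cC G_t+\frac\theta2\sum_s\cM_sG_t .
\]
For $k=1$ we have $G_t=\delta$. Lemma \ref{lem:transform} now gives the differential equation, which is closed on $\cP$ by Section S.4. The formula for $L$ follows from (\ref{eq:diag}).

Assume Condition 2. On the unbounded interval, $u_t$ does not depend on $t$. It is found by solving $A_\lambda u=0$ in the order used in Algorithm 1. Across a bounded interval $[t,t+\Delta]$ we have $u_t=\exp(\Delta A_\lambda)u_{t+\Delta}$.

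The matrix $A_\lambda$ is block triangular with respect to $k$. Its $k$th diagonal block is $\mu_kI$ plus a matrix that lowers $|R|$, where $\mu_1=0$ and $\mu_k=-\lambda\binom k2-k\theta/2$ for $k\ge2$. Hence $\prod_{k=1}^n(A_\lambda-\mu_kI)^{S+1}=0$. It follows that $\exp(\Delta A_\lambda)=P(A_\lambda)$, where $P$ is the polynomial of degree less than $n(S+1)$ that matches $e^{\Delta z}$ and its first $S$ derivatives at the distinct points $\mu_1,\ldots,\mu_n$.

Divided differences give $P$ in Newton form from $n$ exponentials and $O\{n^2(S+1)^2\}$ operations. Applying $P(A_\lambda)$ to an array takes fewer than $n(S+1)$ products with $A_\lambda$, each of cost $O\{n(S+1)Z\}$. Summing over the intervals completes the proof. \eop

\subsection*{S.6 Proof of Theorem \ref{thm:random}}

Let $T_k$ be the time spent with $k$ lineages. The $T_k$ are independent exponential variables with rates $\binom k2$. Both the mean and the variance of $S$ equal $\theta\log n+O(1)$ (Watterson, 1975), so $S/\log n\to\theta$ in probability.

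Let $B$ be the number of vertices of the gene tree that have a child. Any set of tips can be deleted from $[S]$, and there are at most $2^S$ subtrees. Therefore
\begin{equation}\label{eq:sandwich}
2^{S-B}\le Z\le2^S(2S+1)^B .
\end{equation}
Put $\kappa=\lceil\log n\rceil$. The expected number of mutations that occur while there are at most $\kappa$ lineages is $\sum_{k=2}^\kappa\theta/(k-1)=O(\log\log n)$.

Next count the pairs formed by a mutation that occurs while there are $k$ lineages and a second mutation below it on the genealogy. Given the genealogy, their expected number is at most $(\theta/2)^2T_k\sum_{l\ge k}lT_l$. Since $E(T_kT_l)\le2E(T_k)E(T_l)$, this has expectation $O(k^{-2}\log n)$. The sum over $k>\kappa$ is $O(1)$.

Every site with a child is counted in one of these two ways. Hence $E(B)=O(\log\log n)$, and (\ref{eq:sandwich}) gives $\log Z/\log n\to\theta\log2$ in probability.

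For the expectation, apply Theorem \ref{thm:time}(b) to the partition of the sites by pattern. Conditioning on the genealogy gives
\[
E(Z)\le E\prod_A(1+3M_A)=E\prod_A\Big(1+\frac{3\theta}2\ell_A\Big)\le\prod_{k=2}^nE\Big\{\Big(1+\frac{3\theta}2T_k\Big)^k\Big\}.
\]
The last step holds because each branch length is a sum of consecutive $T_k$, and $T_k$ occurs in exactly $k$ branches. Every factor is finite. If $k-1>3\theta$, the $k$th factor is at most $E\exp(3\theta kT_k/2)=\{1-3\theta/(k-1)\}^{-1}$. The product is therefore $O(n^{3\theta})$. The statements about cost follow from Theorem \ref{thm:time}, using $\tau\le S$ for the first and $\tau\le n$ for the second.

Finally, the positive counts $n_v$ follow the Ewens sampling formula. Let $O_n$ be their least common multiple. The Erd\H{o}s--Tur\'an law for this distribution (Barbour and Tavar\'e, 1994) states that
\[
\frac{\log O_n-(\theta/2)\log^2n}{\{(\theta/3)\log^3n\}^{1/2}}
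\]
converges in law to a standard normal variable. The last claim follows because $\prod_{v:\,n_v\ge1}n_v\ge O_n$. \eop

\subsection*{S.7 Proof of Theorem \ref{thm:stable}}

Binomial coefficients are zero outside their usual range. For non-negative integers $\alpha$, $\beta$ and $y$,
\begin{align*}
y\binom{\beta}{y+1-\alpha}&=(\alpha+\beta-y)\binom{\beta}{y-\alpha}+(\alpha-1)\binom{\beta}{y-(\alpha-1)},\\
y\binom{\beta}{y-1-\alpha}&=(\alpha+1)\binom{\beta}{y-(\alpha+1)}+\beta\binom{\beta-1}{y-(\alpha+2)}.
\end{align*}
They follow by writing $y=(y+1-\alpha)+(\alpha-1)$ and $y=(\alpha+1)+(y-1-\alpha)$, respectively. The last term of the first identity vanishes if $\alpha=1$ or $\alpha=\beta=0$. For the permitted indices we also have $\binom{\beta_s}{1-\alpha_s}=I(\alpha_s=1)$.

Use these identities in Section S.2 in place of (\ref{eq:b1}) and (\ref{eq:b2}), and apply the result to (\ref{eq:EG}). This gives (\ref{eq:stable}). All its coefficients are non-negative, and the requirement that $\beta_v=0$ whenever $\alpha_v=0$ is preserved.

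Now count the indices that can be reached from $([S],\alpha^*,\beta^*)$. Fix $R$ and $v$, and put $a=a_v(R)$. If $a=0$, then $(\alpha_v,\beta_v)=(\alpha_v^*,\beta_v^*)$. If $a\ge1$, then $\beta_v=\beta^*_v-i$ for some $0\le i\le a$, and $1\le\alpha_v\le1+a+i$. So there are at most $(a+1)(3a+2)/2\le5^a$ possibilities. Since $\sum_va_v(R)\le S-|R|$, each level $k$ has at most $\sum_R5^{S-|R|}\le6^S$ entries. Each costs $O(S+1)$ operations.

Every step lowers $k+|R|$, so the recursion has depth less than $n+S$. Each step forms a non-negative linear combination with $O(S+1)$ roundings. It therefore increases the largest absolute logarithm of the ratio of computed to true non-zero values by $O\{(S+1)\eta\}$. The final prefactor needs $O(n)$ further roundings. This proves the error bound. \eop

\subsection*{S.8 Proof of Theorem \ref{thm:posterior}}

By the Markov property and Bayes' rule, the conditional probability of the next event is its term on the right side of (\ref{eq:first}), divided by $r_kL(R,x)$. All pairs of the same type contribute equally. These are the probabilities used in Algorithm 2.

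Given the sequence of events, the holding times are independent and exponential with rates $r_k$. The data are a function of that sequence, so conditioning on them does not change this law.

There are $n-1+S$ steps, and each calls Algorithm 1 at most $S+1$ times. Every call involves at most $n$ sequences and a subtree of the gene tree, whose value of $Z$ is no larger. The cost follows from Theorem \ref{thm:time}. \eop

\section*{References}
\begin{description}

\item[] Barbour, A.D., and S. Tavar\'e (1994). ``A Rate for the Erd\H{o}s--Tur\'an Law.'' \textit{Combinatorics, Probability and Computing} {\it 3}, 167--176.

\item[] Carinci, G., C. Giardin\`a, C. Giberti, and F. Redig (2015). ``Dualities in Population Genetics: A Fresh Look with New Dualities.'' \textit{Stochastic Processes and their Applications} {\it 125}, 941--969.

\item[] Donnelly, P., and S. Leslie (2010). ``The Coalescent and Its Descendants.'' \textit{arXiv:1006.1514}.

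\item[] Ethier, S.N., and R.C. Griffiths (1987). ``The Infinitely-Many-Sites Model as a Measure-Valued Diffusion.'' \textit{Annals of Probability} {\it 15}, 515--545.

\item[] Ewens, W.J. (1972). ``The Sampling Theory of Selectively Neutral Alleles.'' \textit{Theoretical Population Biology} {\it 3}, 87--112.

\item[] Faisal, M., A. Futschik, and C. Vogl (2015). ``Exact Likelihood Calculation under the Infinite Sites Model.'' \textit{Computation} {\it 3}, 701--713.

\item[] Favero, M., and J. Koskela (2024). ``Large-Sample Analysis of Cost Functionals for Inference under the Coalescent.'' \textit{arXiv:2412.06004}.

\item[] Ferretti, L., A. Klassmann, E. Raineri, S.E. Ramos-Onsins, T. Wiehe, and G. Achaz (2018). ``The Neutral Frequency Spectrum of Linked Sites.'' \textit{Theoretical Population Biology} {\it 123}, 70--79.

\item[] Fu, Y.X. (1995). ``Statistical Properties of Segregating Sites.'' \textit{Theoretical Population Biology} {\it 48}, 172--197.

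\item[] Griffiths, R.C. (1989). ``Genealogical-Tree Probabilities in the Infinitely-Many-Site Model.'' \textit{Journal of Mathematical Biology} {\it 27}, 667--680.

\item[] Griffiths, R.C., and S. Tavar\'e (1994). ``Ancestral Inference in Population Genetics.'' \textit{Statistical Science} {\it 9}, 307--319.

\item[] Griffiths, R.C., and S. Tavar\'e (1995). ``Unrooted Genealogical Tree Probabilities in the Infinitely-Many-Sites Model.'' \textit{Mathematical Biosciences} {\it 127}, 77--98.

\item[] Griffiths, R.C., and S. Tavar\'e (1998). ``The Age of a Mutation in a General Coalescent Tree.'' \textit{Stochastic Models} {\it 14}, 273--295.

\item[] Gusfield, D. (1991). ``Efficient Algorithms for Inferring Evolutionary Trees.'' \textit{Networks} {\it 21}, 19--28.

\item[] Hobolth, A., M.K. Uyenoyama, and C. Wiuf (2008). ``Importance Sampling for the Infinite Sites Model.'' \textit{Statistical Applications in Genetics and Molecular Biology} {\it 7}, Article 32.

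\item[] Hobolth, A., and C. Wiuf (2009). ``The Genealogy, Site Frequency Spectrum and Ages of Two Nested Mutant Alleles.'' \textit{Theoretical Population Biology} {\it 75}, 260--265.

\item[] Jenkins, P.A., and Y.S. Song (2011). ``The Effect of Recurrent Mutation on the Frequency Spectrum of a Segregating Site and the Age of an Allele.'' \textit{Theoretical Population Biology} {\it 80}, 158--173.

\item[] Kingman, J.F.C. (1982). ``The Coalescent.'' \textit{Stochastic Processes and their Applications} {\it 13}, 235--248.

\item[] Klassmann, A., and L. Ferretti (2018). ``The Third Moments of the Site Frequency Spectrum.'' \textit{Theoretical Population Biology} {\it 120}, 16--28.

\item[] Lohse, K., R.J. Harrison, and N.H. Barton (2011). ``A General Method for Calculating Likelihoods under the Coalescent Process.'' \textit{Genetics} {\it 189}, 977--987.

\item[] Papaspiliopoulos, O., and M. Ruggiero (2014). ``Optimal Filtering and the Dual Process.'' \textit{Bernoulli} {\it 20}, 1999--2019.

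\item[] Sargsyan, O. (2015). ``An Analytical Framework in the General Coalescent Tree Setting for Analyzing Polymorphisms Created by Two Mutations.'' \textit{Journal of Mathematical Biology} {\it 70}, 913--956.

\item[] Song, Y.S., R. Lyngs\o, and J. Hein (2006). ``Counting All Possible Ancestral Configurations of Sample Sequences in Population Genetics.'' \textit{IEEE/ACM Transactions on Computational Biology and Bioinformatics} {\it 3}, 239--251.

\item[] Stephens, M., and P. Donnelly (2000). ``Inference in Molecular Population Genetics.'' \textit{Journal of the Royal Statistical Society, Ser. B} {\it 62}, 605--655.

\item[] Tavar\'e, S., D.J. Balding, R.C. Griffiths, and P. Donnelly (1997). ``Inferring Coalescence Times from DNA Sequence Data.'' \textit{Genetics} {\it 145}, 505--518.

\item[] Watterson, G.A. (1975). ``On the Number of Segregating Sites in Genetical Models without Recombination.'' \textit{Theoretical Population Biology} {\it 7}, 256--276.

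\item[] Wu, Y. (2010). ``Exact Computation of Coalescent Likelihood for Panmictic and Subdivided Populations under the Infinite Sites Model.'' \textit{IEEE/ACM Transactions on Computational Biology and Bioinformatics} {\it 7}, 611--618.

\end{description}

\end{document}
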